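\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[osf]{mathpazo}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{klemma}[theorem]{\textsc{Key-lemma}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\textsc{Definition}}
\newtheorem{remark}[theorem]{\textsc{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathfrak{R}}
\newcommand{\Alg}{\mathscr{A}lg_k}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{\textsc{Free contractions and monoidal resolutions\\ of dg algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
{\footnotesize
\begin{center}\parbox{4.5in}{\textsc{Abstract.}
We give a short, self-contained proof of Shoikhet's theorem that
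$\mathbb{Z}_{\le 0}$-graded dg algebras over a field have a colax-monoidal
cofibrant resolution functor. The resolution of $A$ is freely generated by a
copy of the complex $A$ and by a homotopy operator contracting onto that copy.
It is thus a resolution by definition, and the colax maps and all their axioms
come from one universal property. The proof also works for arbitrary
$\mathbb{Z}$-graded dg algebras and for all small dg categories.}
\end{center}}

\bigskip

\section*{\textsc{Introduction}}
Section \ref{s01} contains the statement to be proved, and Section \ref{s02} its
version for dg categories. In Section \ref{s03} we outline the argument and
compare it with earlier work.

\subsection{\textsc{The Main Theorem}}\label{s01}
Fix a field $k$, of arbitrary characteristic. Write $\Alg$ for the category of
unital associative $\mathbb{Z}$-graded dg algebras over $k$, and $\Alg^{\le 0}$
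for the full subcategory of those vanishing in positive degrees. In either
category, an algebra $X$ is \emph{cofibrant} if every map $X\to Y'$ lifts along
every surjective quasi-isomorphism $Y\to Y'$. These are the cofibrant objects of
the usual closed model structure (see [Hi]); we need nothing about that
structure beyond this definition.

If $\R(A)\to A$ are surjective cofibrant resolutions, the lifting property gives
maps $\R(A\otimes B)\to\R(A)\otimes\R(B)$, but determines them only up to
homotopy. The problem is to make them strictly natural, coassociative and
counital, that is, to make $\R$ \emph{colax-monoidal} (Definition \ref{colax}).

\begin{theorem}\label{main}
Let $\mathscr{A}$ be either $\Alg^{\le 0}$ or $\Alg$. There exist a functor
$\R\colon\mathscr{A}\to\mathscr{A}$ and a natural transformation
$w\colon\R\to\Id$ such that:
\begin{itemize}
\item[1.] each $\R(A)$ is cofibrant, and free as a graded algebra, and each
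$w_A$ is a quasi-isomorphism;
\item[2.] $\R$ carries a colax-monoidal structure $(\beta,\alpha)$, whose maps
$\beta_{A,B}\colon\R(A\otimes B)\to\R(A)\otimes\R(B)$ are quasi-isomorphisms of
dg algebras satisfying
\[
(w_A\otimes w_B)\circ\beta_{A,B}=w_{A\otimes B};
\]
\item[3.] the counit $\alpha\colon\R(k)\to k$ equals $w_k$.
\end{itemize}
\end{theorem}

The case of $\Alg^{\le 0}$ is the main theorem of Shoikhet's paper [Sh]
(Theorems 0.1 and 5.1 there). The case of $\Alg$, which is considered unlikely
in [Sh], Section 0.1, has the same proof.

\subsection{\textsc{Applications}}\label{s02}
With the Deligne conjecture in view, [Sh] announces an analogue of Theorem
\ref{main} for pre-triangulated dg categories (Theorem 0.2 there). Our argument
gives it without the pre-triangulated hypothesis.

\begin{theorem}\label{cat}
The category of small dg categories over $k$ has a colax-monoidal endofunctor
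$(\R,\beta,\alpha)$ with a natural transformation $w\colon\R\to\Id$, such that
each $\R(C)$ is cofibrant in the model structure of {\rm [Tab]}, all $w_C$ and
$\beta_{C,D}$ are quasi-equivalences,
$(w_C\otimes w_D)\circ\beta_{C,D}=w_{C\otimes D}$, and $\alpha=w_k$.
\end{theorem}

\subsection{\textsc{Plan of the paper}}\label{s03}
We regard the homotopy which makes $X\to A$ a resolution as a part of the
structure, and call the result a \emph{contraction}. In Section 1 we recall that
contractions can be tensored. In Section 2 we write down the free contraction
onto $A$. Theorem \ref{main} is read off from its universal property in Section
3, and Section 4 treats dg categories. Appendix A lists the colax-monoidal
axioms.

The argument in [Sh] first solves the problem for simplicial algebras. It then
transports the solution through the Dold-Kan correspondence, using the Quillen
equivalence of [SchS], a bialgebra axiom, and an analysis of a left adjoint
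functor on monoids. None of this is needed here (see also Remark \ref{aw}).

The closest earlier work is older. For \emph{augmented} dg algebras,
Husemoller-Moore-Stasheff [HMS] and Munkholm [Mu] construct a natural map
$\Omega B(A\otimes A')\to\Omega BA\otimes\Omega BA'$ of cobar-bar resolutions.
In [Mu] it comes from the fact that $\Omega BA$ is initial among the
``trivialized extensions'' of $A$, which are contractions obeying additional
side conditions. The idea of obtaining $\beta$ from an initial contraction is
due to these authors. On that route one has to set up the bar and cobar
differentials, find and verify a contracting homotopy on $\Omega BA$, and prove
that it is universal. One must then still deal with algebras which have no
augmentation, such as matrix algebras.

Our simplification is to drop both the side conditions and the augmentation. The
initial contraction becomes larger, but it is now just the algebra of formal
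expressions in a section $s$ and a homotopy $h$. The homotopy identity is the
definition of the differential, the universal property is evaluation of
expressions, and the unit needs no separate treatment.

The individual ingredients have other precedents. The tensor product of
contractions is standard, see e.g.\ [Ma], Section 2. Chuang and King [CK],
Section 3, construct a contractible dg algebra freely generated by a bimodule
and a square-zero contracting homotopy. Cofibrant replacements characterized by
a universal property are a theme of Garner [G] and Bourke-Garner [BG]; the
latter obtain the bar resolution for a dg monad in this way. The formal step in
Section 3 is an instance of Kelly's doctrinal adjunction [Ke]. We use no result
from these papers without proof.

\subsection{\textsc{Notations}}
Algebras, subalgebras and algebra maps are unital, and differentials have degree
$+1$. Tensor products are taken over $k$ and follow the Koszul sign rule; their
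associativity and unit isomorphisms are omitted from the notation. For a graded
vector space $V$, we write $T(V)=k\oplus V\oplus V^{\otimes 2}\oplus\cdots$ and
$V[1]^i=V^{i+1}$. The space of cycles of a complex $V$ is $Z(V)$.

\section{\textsc{Contractions}}
\begin{defn}\label{contr}
Let $A$ be a dg algebra. A \emph{contraction onto $A$} is a dg algebra $X$ with
a map of dg algebras $p\colon X\to A$, a map of complexes $s\colon A\to X$, and
a linear map $h\colon X\to X$ of degree $-1$, such that
\begin{equation}\label{axioms}
ps=\id,\qquad ph=0,\qquad dh+hd=\id-sp.
\end{equation}
Let $Y$ be a contraction onto $B$, and let $f\colon A\to B$ be a map of dg
algebras. A \emph{morphism over $f$} is a map of dg algebras $F\colon X\to Y$
such that
\begin{equation}\label{morph}
pF=fp,\qquad Fs=sf,\qquad Fh=hF.
\end{equation}
\end{defn}

No compatibility of $s$ or $h$ with the product or the unit is required. By
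\eqref{axioms}, $p$ is a surjective quasi-isomorphism. The composite of
morphisms over $f$ and over $g$ is a morphism over $gf$. We regard $k$ as a
contraction onto itself, with $p=s=\id$ and $h=0$.

\begin{lemma}\label{tensor}
Let $X$ and $Y$ be contractions onto $A$ and $B$. The maps
\begin{equation}\label{tens}
p\otimes p,\qquad s\otimes s,\qquad H=h\otimes\id+sp\otimes h
\end{equation}
make $X\otimes Y$ a contraction onto $A\otimes B$. This product of contractions
is associative, with unit $k$. The tensor product of morphisms over $f$ and over
$g$ is a morphism over $f\otimes g$.
\end{lemma}
\begin{proof}
We have $(p\otimes p)(s\otimes s)=\id$ and
$(p\otimes p)H=ph\otimes p+p\otimes ph=0$. Since $sp$ is a map of complexes,
\[
dH+Hd=(\id-sp)\otimes\id+sp\otimes(\id-sp)=\id-sp\otimes sp.
\]
On a triple product, either bracketing gives the homotopy
\[
h\otimes\id\otimes\id+sp\otimes h\otimes\id+sp\otimes sp\otimes h.
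\]
On $k\otimes X$ and on $X\otimes k$, formulas \eqref{tens} return the structure
of $X$. Finally, a morphism commutes with $h$ and with $sp$ by \eqref{morph}, so
a tensor product of morphisms commutes with $H$. The other two identities in
\eqref{morph} hold factor by factor.
\end{proof}

\section{\textsc{The free contraction}}
\subsection{\textsc{The construction}}
Let $A$ be a dg algebra. Define graded vector spaces
\[
R_0=0,\qquad R_{n+1}=T\bigl(A\oplus R_n[1]\bigr).
\]
The inclusion $R_0\subset R_1$ induces, one after another, inclusions of graded
algebras $R_1\subset R_2\subset\cdots$. Their union $R=\R(A)$ satisfies
$R=T(A\oplus R[1])$. Let $s\colon A\to R$ and $h\colon R\to R$ be the inclusions
of the two summands of generators; they have degrees $0$ and $-1$. Thus
$R_{n+1}=T(sA\oplus hR_n)$, and induction on $n$ shows:
\begin{equation}\label{ind}
\text{\itshape a subalgebra of $R$ containing $sA$ and stable under $h$ is all of $R$.}
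\end{equation}

Define a map of graded algebras $p\colon R\to A$, and a derivation $d$ of $R$ of
degree $+1$, by their values on the generators:
\begin{equation}\label{def}
\begin{aligned}
p(sa)&=a, &\qquad d(sa)&=s(da),\\
p(hx)&=0, &\qquad d(hx)&=x-spx-h(dx).
\end{aligned}
\end{equation}
The definition of $d$ is recursive. Once $d\colon R_n\to R_n$ is known,
\eqref{def} with $x\in R_n$ defines a derivation of $R_{n+1}$. It extends the
previous one, since it is given by the same formulas on the generators of $R_n$.

\begin{lemma}\label{iscontr}
With these maps, $\R(A)$ is a contraction onto $A$.
\end{lemma}
\begin{proof}
The identities \eqref{axioms} and $ds=sd$ are exactly \eqref{def}. It remains to
see that $pd=dp$ and $d^2=0$. The first equality can be checked on generators,
where it reads
\[
pd(sa)=da=dp(sa),\qquad pd(hx)=px-px=0=dp(hx).
\]
Hence $d$ commutes with $\id-sp=dh+hd$, which means that $d^2h=hd^2$. So the
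kernel of the derivation $d^2$ is a subalgebra stable under $h$. It contains
$sA$, and $d^2=0$ by \eqref{ind}.
\end{proof}

\subsubsection{\textsc{Example}}
If $A$ is concentrated in degree $0$, the degree $0$ part of $\R(A)$ is $T(sA)$.
The relations of $A$, including the one for the unit, appear as the boundaries
\[
dh(sa\cdot sb)=sa\cdot sb-s(ab),\qquad dh(1)=1-s(1_A).
\]

\subsection{\textsc{The universal property}}
\begin{klemma}\label{key}
For any map of dg algebras $f\colon A\to B$ and any contraction $Y$ onto $B$,
there is exactly one morphism $F\colon\R(A)\to Y$ over $f$.
\end{klemma}
\begin{proof}
The last two identities in \eqref{morph} prescribe
\[
F(sa)=s(fa),\qquad F(hx)=h(Fx).
\]
By recursion on $n$, exactly one map of graded algebras $F\colon R\to Y$
satisfies these formulas. The algebra maps $pF$ and $fp$ both send $sa$ to $fa$
and $hx$ to $0$, so they are equal. In particular, $Fsp=sfp=spF$.

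The elements $x$ with $Fdx=dFx$ form a subalgebra, which contains $sA$ because
$sf$ is a map of complexes. For such an $x$,
\[
Fd(hx)=F(x-spx-hdx)=(\id-sp-hd)Fx=dhFx=dF(hx).
\]
By \eqref{ind}, $F$ commutes with $d$.
\end{proof}

\subsection{\textsc{Cofibrancy}}
\begin{lemma}\label{cof}
The dg algebra $\R(A)$ is cofibrant.
\end{lemma}
\begin{proof}
For $n\ge 1$, let $W_n=sA\oplus hR_{n-1}$ be the space of generators of $R_n$.
Put $W_1'=sZ(A)$ and $W'_{n+1}=W_n+hZ(R_n)$. The chain
\[
0\subset W_1'\subset W_1\subset W_2'\subset W_2\subset\cdots
\]
exhausts the generators of $R$. The differential sends each term into the
subalgebra generated by the preceding term, since \eqref{def} and $d^2=0$ give
\[
dW'_1=0,\quad dW_1\subset W_1',\quad dW'_{n+1}\subset R_n,\quad
dW_{n+1}\subset R_n+hZ(R_n).
\]

The usual lifting argument now applies. Let $q\colon Y\to Y'$ be a surjective
quasi-isomorphism, and $g\colon R\to Y'$ a map of dg algebras. Choose a
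homogeneous basis adapted to the chain, and define a lift $\tilde g$ term by
term. For a new basis vector $v$, the cycle $\tilde g(dv)$ is already defined.
Pick $y$ with $qy=gv$. Then $\tilde g(dv)-dy$ is a cycle of the acyclic complex
$\Ker q$, so it equals $dz$ for some $z\in\Ker q$. Set $\tilde g(v)=y+z$.
\end{proof}

\section{\textsc{Proof of the Main Theorem}}
If $A$ vanishes in positive degrees, then so does each $R_n$, and hence so does
$\R(A)$. We can therefore treat both cases of Theorem \ref{main} at once.

For $f\colon A\to B$, let $\R(f)\colon\R(A)\to\R(B)$ be the unique morphism over
$f$ given by Key-lemma \ref{key}. By uniqueness, $\R$ is a functor. The maps
$w_A=p$ are natural by \eqref{morph}. Lemmas \ref{iscontr} and \ref{cof} give
part 1.

By Lemma \ref{tensor}, $\R(A)\otimes\R(B)$ is a contraction onto $A\otimes B$.
Define
\[
\beta_{A,B}\colon\R(A\otimes B)\to\R(A)\otimes\R(B),\qquad
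\alpha\colon\R(k)\to k
\]
to be the unique morphisms over the identity maps of $A\otimes B$ and of $k$.
The first identity in \eqref{morph} says that
$(w_A\otimes w_B)\beta_{A,B}=w_{A\otimes B}$ and that $\alpha=w_k$. Both
$w_A\otimes w_B$ and $w_{A\otimes B}$ are projections of contractions, hence
quasi-isomorphisms. Therefore $\beta_{A,B}$ is a quasi-isomorphism.

It remains to check the axioms \eqref{nat}--\eqref{unit} of a colax-monoidal
functor. By Lemma \ref{tensor}, the two sides of each axiom are morphisms of
contractions with the same source and target, over the same map:
\[
\begin{array}{lll}
\text{naturality:}&\R(A\otimes B)\to\R(A')\otimes\R(B')&\text{over }f\otimes g,\\[2pt]
\text{coassociativity:}&\R(A\otimes B\otimes C)\to\R(A)\otimes\R(B)\otimes\R(C)&\text{over }\id,\\[2pt]
\text{counitality:}&\R(A)\to\R(A)&\text{over }\id.
\end{array}
\]
In each case they coincide, by the uniqueness in Key-lemma \ref{key}. This gives
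parts 2 and 3, and completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{aw}
The homotopy in \eqref{tens} is associative but not symmetric, and only its
associativity was used. The argument of [Sh], Section 4.5, relies on a lemma
that the Alexander-Whitney map $AW$ is ``quasi-symmetric'', meaning compatible
with the exchange of the two middle factors in a fourfold product. That lemma
does not hold as stated. With both outer factors equal to the unit, it would
make $AW$ symmetric. But for the edge $e$ of the $1$-simplex, with vertices
$v_0,v_1$, the simplex $e\otimes e$ is fixed by the exchange, while
$AW(e\otimes e)=v_0\otimes e+e\otimes v_1$ is not. The proof above shows that
the main theorem of [Sh] is nevertheless true.
\end{remark}

\section{\textsc{The case of dg categories}}
We now prove Theorem \ref{cat}. A contraction onto a small dg category $C$ is a
dg category $X$ with the same objects, a dg functor $p\colon X\to C$ which is
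the identity on objects, and maps $s$, $h$ on each Hom-complex as in Definition
\ref{contr}. A morphism over a dg functor $f$ is a dg functor satisfying
\eqref{morph}; in particular, it agrees with $f$ on objects. The Hom-complexes
of a tensor product are tensor products of Hom-complexes, so Lemma \ref{tensor}
holds with the same proof.

In Section 2, replace graded vector spaces by graded $k$-linear quivers whose
vertices are the objects of $C$. Let $T(V)$ be the free graded category on such
a quiver $V$, and read ``subalgebra'' as ``linear subcategory containing all
objects''. The construction, Lemma \ref{iscontr} and Key-lemma \ref{key} are
then unchanged.

The acyclic fibrations of [Tab] are the dg functors which are surjective on
objects and are surjective quasi-isomorphisms on all Hom-complexes. To lift a dg
functor out of $\R(C)$ along one of them, first lift the objects arbitrarily,
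and then lift the generating arrows as in Lemma \ref{cof}. Thus $\R(C)$ is
cofibrant.

Section 3 now produces $\R$, $w$, $\beta$ and $\alpha$ with all the required
identities. The dg functors $w_C$ and $\beta_{C,D}$ are identities on objects
and quasi-isomorphisms on Hom-complexes, so they are quasi-equivalences.\qed

\appendix
\section{\textsc{Appendix: the colax-monoidal axioms}}
\begin{defn}\label{colax}
Let $\R$ be an endofunctor of a monoidal category with unit $k$. A
\emph{colax-monoidal structure} on $\R$ consists of morphisms
$\beta_{A,B}\colon\R(A\otimes B)\to\R(A)\otimes\R(B)$ and
$\alpha\colon\R(k)\to k$ such that, for all objects $A,B,C$ and all morphisms
$f\colon A\to A'$, $g\colon B\to B'$,
\begin{gather}
(\R(f)\otimes\R(g))\circ\beta_{A,B}=\beta_{A',B'}\circ\R(f\otimes g),\label{nat}\\
(\beta_{A,B}\otimes\id)\circ\beta_{A\otimes B,C}
=(\id\otimes\beta_{B,C})\circ\beta_{A,B\otimes C},\label{ass}\\
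(\alpha\otimes\id)\circ\beta_{k,A}=\id_{\R(A)}
=(\id\otimes\alpha)\circ\beta_{A,k}.\label{unit}
\end{gather}
\end{defn}

\begin{thebibliography}{SchS}
\bibitem[BG]{BG} J.~Bourke, R.~Garner, Algebraic weak factorisation systems II:
categories of weak maps, \emph{J. Pure Appl. Algebra} 220 (2016);
arXiv:1412.6560.

\bibitem[CK]{CK} J.~Chuang, A.~King, Free resolutions of algebras,
arXiv:1210.5438.

\bibitem[G]{G} R.~Garner, Homomorphisms of higher categories, \emph{Adv. Math.}
224 (2010); arXiv:0810.4450.

\bibitem[Hi]{Hi} V.~Hinich, Homological algebra of homotopy algebras,
\emph{Comm. Algebra} 25 (1997), 3291--3323.

\bibitem[HMS]{HMS} D.~Husemoller, J.~C.~Moore, J.~Stasheff, Differential
homological algebra and homogeneous spaces, \emph{J. Pure Appl. Algebra} 5
(1974), 113--185.

\bibitem[Ke]{Ke} G.~M.~Kelly, Doctrinal adjunction, in \emph{Category Seminar},
Lecture Notes in Math. 420, Springer, 1974, 257--280.

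\bibitem[Ma]{Ma} M.~Manetti, A relative version of the ordinary perturbation
lemma, arXiv:1002.0683.

\bibitem[Mu]{Mu} H.~J.~Munkholm, The Eilenberg-Moore spectral sequence and
strongly homotopy multiplicative maps, \emph{J. Pure Appl. Algebra} 5 (1974),
1--50.

\bibitem[SchS]{SchS} S.~Schwede, B.~Shipley, Equivalences of monoidal model
categories, \emph{Algebr. Geom. Topol.} 3 (2003), 287--334.

\bibitem[Sh]{Sh} B.~Shoikhet, Monoidal cofibrant resolutions of dg algebras,
arXiv:1112.2360.

\bibitem[Tab]{Tab} G.~Tabuada, Une structure de cat\'egorie de mod\`eles de
Quillen sur la cat\'egorie des dg-cat\'egories, \emph{C. R. Math. Acad. Sci.
Paris} 340 (2005), 15--19.
\end{thebibliography}

\end{document}
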